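\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\sA}{\mathcal A}
\newcommand{\sO}{\mathcal O}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\title[Iitaka fibrations of maximal dynamical rank]{Iitaka fibrations of maximal dynamical rank and complete families of abelian varieties with real multiplication}
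\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14D06, 14K10}

\begin{document}

\begin{abstract}
We answer a question of S.~Li by showing that the Iitaka fibration of a projective manifold with an abelian automorphism group of maximal dynamical rank need not be isotrivial, even for simply connected threefolds. When the fibers have dimension $g\ge 3$, we classify these actions birationally and prove that the possible values of the variation are exactly $0,1,\dots,\min\{\kappa,g-1\}$, where $\kappa$ is the Kodaira dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of Kodaira dimension $\kappa\ge 1$, and let $g=\dim X-\kappa\ge 2$ be the dimension of the fibers of its Iitaka fibration. Let $G\subset\Aut(X)$ be an abelian group all of whose non-trivial elements have positive entropy. By Dinh--Sibony \cite{DS04} and Zhang \cite{Zh09}, $G$ is free of rank at most $g-1$. When the rank is $g-1$, the individual fibers are well understood. For $g\ge3$, a very general fiber is birational to a finite quotient of an abelian variety (\cite{Zh16}, \cite{HL21}). Assuming termination of flips, Li \cite{Li26} recently obtained this model of the fibers from an equivariant relative minimal model program.

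These results do not say how the fibers vary. Li asked whether the Iitaka fibration of such a pair $(X,G)$ can be non-isotrivial and, in particular, whether it is isotrivial for every threefold with $\kappa=1$ and an automorphism of positive entropy \cite[Remark 1.4]{Li26}. We show that non-isotrivial examples exist for all $g\ge2$ and $\kappa\ge1$ (Theorem \ref{main1}), and we determine the structure of the whole fibration for $g\ge3$ (Theorem \ref{main2}).

\medskip

We first fix our terminology. The ground field is $\C$. A \emph{fiber space} $\pi:X\to B$ is a surjective morphism with connected fibers between normal projective varieties. We write $\Aut(X/B)$ for the group of automorphisms $f$ of $X$ with $\pi\circ f=\pi$. We put $K=\C(B)$ and denote by $F$ the geometric generic fiber, which is a variety over $\Kb$.

The \emph{variation} $\Var(\pi)$ is the least transcendence degree over $\C$ of an algebraically closed field $L$, with $\C\subset L\subset\Kb$, such that $F$ is birational to the base change of a variety over $L$. If $\Var(\pi)>0$, then the general fibers are not even birational to one another.

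A group of automorphisms is \emph{of positive entropy} if every element $f\ne1$ has first dynamical degree $d_1(f)>1$. For $G\subset\Aut(X/B)$, we call $(F,G)$ \emph{of Kummer type} if there are an abelian variety $A$ over $\Kb$, a finite group $\Gamma$ of automorphisms of the variety $A$, and an action on $A$ of a finite index subgroup of $G$ which normalizes $\Gamma$, such that $F$ is equivariantly birational to $A/\Gamma$.

The following classical families are the models for all that follows (see \cite{vdG88}).

\begin{example}\label{exHB}
Let $R$ be a totally real number field of degree $g\ge2$, with ring of integers $\sO$, different $\mathfrak d$ and real embeddings $\chi_1,\dots,\chi_g$. Let $\HH$ be the upper half plane. For $\tau\in\HH^g$ put
\[
A_\tau=\C^g/(\sO\tau+\mathfrak d^{-1}),
\]
where $R$ acts on $\C^g$ through $(\chi_1,\dots,\chi_g)$. These tori form a polarized abelian scheme $\sA_R\to Y_R$ over the Hilbert modular variety $Y_R$ of a sufficiently large level. Every unit $u\in\sO^\times$ acts on $\sA_R$ over $Y_R$, and
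\[
d_1(u|_{A_\tau})=\max_i|\chi_i(u)|^2 .
\]
This number is greater than $1$ unless $u=\pm1$. The variety $Y_R$ is not complete, but its Baily--Borel compactification adds only finitely many points.
\end{example}

Our first result answers both forms of Li's question.

\begin{theorem}\label{main1}
\begin{enumerate}
\item Let $g\ge2$, $\kappa\ge1$ and $0\le v\le\min\{\kappa,g-1\}$ be integers. There is a smooth projective variety $X$ of dimension $g+\kappa$ and Kodaira dimension $\kappa$, with $K_X$ semi-ample, such that $\Aut(X)$ contains a group $G\simeq\Z^{g-1}$ of positive entropy and the Iitaka fibration of $X$ is a smooth abelian fibration of variation $v$.
\item There is a simply connected smooth projective threefold of Kodaira dimension $1$, with an automorphism of positive entropy, whose Iitaka fibration has variation $1$. Its general fibers are birational to K3 surfaces.
\end{enumerate}
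\end{theorem}

Our second result shows that, in relative dimension at least three, real multiplication is the only source of variation. It applies to fiber spaces other than the Iitaka fibration as well.

\begin{theorem}\label{main2}
Let $\pi:X\to B$ be a fiber space of relative dimension $g$ with $X$ smooth, and let $G\simeq\Z^{g-1}$ be a subgroup of $\Aut(X/B)$ of positive entropy. Assume either that $g\ge3$ and $F$ is not rationally connected, or that $g=2$ and $(F,G)$ is of Kummer type. After replacing $G$ by a finite index subgroup, there are
\begin{itemize}
\item an abelian scheme $\sA\to T$ over a smooth \emph{projective} variety $T$,
\item an action of $G$ on $\sA$ by automorphisms of the group scheme over $T$, and
\item a finite group $H$, acting compatibly on $\sA$ and $T$ and commuting with $G$,
\end{itemize}
such that $\pi$ is $G$-equivariantly birational to $\sA/H\to T/H$. Moreover, the algebra $R\subset\End(\sA/T)\otimes\Q$ generated by $G$ is a field, and one of the following holds:
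\begin{enumerate}
\item $R$ is totally imaginary of degree $2g$, and $\Var(\pi)=0$;
\item $R$ is totally real of degree $g$, and $\Var(\pi)\le g-1$.
\end{enumerate}
\end{theorem}

The assumption for $g=2$ holds whenever $F$ is birational to an abelian surface. The proof does not use termination of flips. Combining the two theorems gives the following.

\begin{corollary}\label{cor}
Let $\kappa\ge1$ and $g\ge3$. Consider the smooth projective varieties of dimension $g+\kappa$ and Kodaira dimension $\kappa$ which carry a group $G\simeq\Z^{g-1}$ of positive entropy. Each of them is birational to a finite quotient of an abelian scheme over a projective base. The variations of their Iitaka fibrations are exactly the integers from $0$ to $\min\{\kappa,g-1\}$.
\end{corollary}

\begin{remark}
It is essential that $G$ acts biregularly. The unit group in Example \ref{exHB} acts birationally on any compactification of $\sA_R\to Y_R$, and this family has variation $g$.
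\end{remark}

The families behind Theorem \ref{main1}, those of Hilbert--Blumenthal and of Kuga, are classical. The proof of Theorem \ref{main2} rests on two earlier results. The first is Zhang's description of a single fiber \cite{Zh16}. The second is the theorem of Favre and Kuznetsova \cite{FK25} that a family of automorphisms of abelian varieties over a disc, without cyclotomic factor, can be regularized only if the family does not degenerate. We give a short Hodge theoretic proof of the form that we need (Proposition \ref{mono}).

Theorem \ref{main2} does not cover fibers of dimension two which are not of Kummer type, and we make no claim about them. This is why Corollary \ref{cor} assumes $g\ge3$.

\medskip

Section \ref{sec2} collects the results that we use. Theorem \ref{main1} is proved in Section \ref{sec3}, and Theorem \ref{main2} and Corollary \ref{cor} are proved in Section \ref{sec4}.

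\section{Preliminaries}\label{sec2}

All resolutions of singularities, including log resolutions, are taken to be functorial \cite{Ko07}, so that automorphisms lift to them.

\subsection{Dynamical degrees and groups of maximal rank}

We use two consequences of the product formula of Dinh and Nguyen \cite{DN11}. First, $d_1$ is unchanged by equivariant generically finite dominant rational maps. Second, if $f\in\Aut(X/B)$, then $d_1(f)$ equals the first dynamical degree of $f$ on a general fiber, and also on $F$.

The field $\Kb$ is abstractly isomorphic to $\C$. We fix such an isomorphism whenever we apply results on complex varieties to varieties over $\Kb$.

The following theorem is due to Zhang \cite{Zh16}. Its proof constructs a nef and big sum of common eigenvectors of $G$ and uses the resulting vanishing of Chern numbers.

\begin{theorem}\label{zhang}
Let $V$ be a smooth complex projective variety of dimension $g\ge3$ which is not rationally connected, and let $G\simeq\Z^{g-1}$ be a subgroup of $\Aut(V)$ of positive entropy. After replacing $G$ by a finite index subgroup, $V$ is $G$-equivariantly birational to a quotient $A/\Gamma$ of an abelian variety by a finite group, and the action of $G$ lifts to an action on $A$ normalizing $\Gamma$.
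\end{theorem}

\subsection{Abelian schemes}

We need the following standard facts. Part (1) is due to Grothendieck \cite{Gr66}; for (2), see \cite[Chapter I]{FC90}.

\begin{theorem}\label{extend}
Let $T$ be a smooth complex variety and $T^\circ\subset T$ a dense Zariski open subset.
\begin{enumerate}
\item An abelian scheme over $T^\circ$ extends to an abelian scheme over $T$ if the local system of the first integral cohomology groups of its fibers extends to $T$.
\item Abelian schemes over $T$ are projective over $T$. Every homomorphism between the generic fibers of two of them extends uniquely over $T$.
\end{enumerate}
\end{theorem}

A torsion point of the generic fiber also extends to a section, because the torsion subschemes are finite and \'etale over $T$.

The variation of a polarized abelian scheme is the dimension of the image of its moduli map, that is, the generic rank of its period map. Indeed, an abelian variety is determined by its birational class, and its N\'eron--Severi group does not change under extensions of algebraically closed fields.

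\subsection{Local monodromy}

The next proposition is a version of the theorem of Favre and Kuznetsova \cite{FK25} mentioned in the introduction.

\begin{proposition}\label{mono}
Let $q:Z\to T$ be a fiber space of smooth projective varieties and let $f\in\Aut(Z/T)$. Assume that no eigenvalue of $f^*$ on $H^1(Z_t,\C)$, for general $t$, is a root of unity. Then the local monodromy on $H^1(Z_t,\Q)$ around every prime divisor of $T$ has finite order.
\end{proposition}

\begin{proof}
Take a general complete intersection curve in $T$. It meets the given divisor transversally at a general point $0$. The local monodromy at $0$ is quasi-unipotent. Pull the family back to a finite cover of this curve, with a point $0$ at which the local monodromy $\mu$ is unipotent. Then take the main component and a log resolution. The automorphism $f$ lifts through all these operations.

We may therefore assume that $T$ is a curve and that the support of $Z_0$ is a simple normal crossing divisor. We have to show that $N=\log\mu$ is zero.

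Let $H^1_{\lim}$ be the limit mixed Hodge structure at $0$. Since $N^2=0$, we have
\[
W_0H^1_{\lim}=\operatorname{Im}N\subset\operatorname{Ker}N .
\]
The specialization map $H^1(Z_0,\Q)\to H^1_{\lim}$ commutes with $f^*$. It is a morphism of mixed Hodge structures, and its image is $\operatorname{Ker}N$ by the local invariant cycle theorem \cite[Chapter 11]{PS08}. By strictness, it induces a surjection
\[
W_0H^1(Z_0,\Q)\longrightarrow\operatorname{Im}N .
\]
The source is the first cohomology group of the dual complex of $Z_0$. A power of $f$ preserves each of the finitely many strata of $Z_0$, and so acts trivially on this group. Hence all eigenvalues of $f^*$ on $\operatorname{Im}N$ are roots of unity. By assumption, $\operatorname{Im}N=0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec3}

We begin with (1), using the notation of Example \ref{exHB}. Let $\lambda$ be the determinant of the Hodge bundle of $\sA_R\to Y_R$. A multiple of $\lambda$ extends to an ample line bundle on the Baily--Borel compactification $Y_R^*$, and $K_{Y_R}\sim_\Q2\lambda$.

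\begin{lemma}\label{lem31}
For $0\le v\le g-1$, the variety $Y_R$ contains a smooth projective subvariety $S$ of dimension $v$ with $K_S$ ample.
\end{lemma}

\begin{proof}
For $v=0$ take a point. Otherwise, intersect $g-v\ge1$ general very ample divisors of $Y_R^*$. The intersection $S$ misses the finite set $Y_R^*\setminus Y_R$. It is smooth and irreducible by Bertini's theorem, and $K_S$ is ample by adjunction.
\end{proof}

Choose a smooth projective variety $W$ of dimension $\kappa-v$ with $K_W$ ample. Put $B=S\times W$, and let $\pi:X\to B$ be the pullback of $\sA_R$ by $B\to S\subset Y_R$. Then $X$ is smooth and projective, and
\[
K_X=\pi^*(K_B+\lambda|_B).
\]
The divisor $K_B+\lambda|_B$ is ample. Hence $K_X$ is semi-ample, $\kappa(X)=\kappa$, and $\pi$ is the Iitaka fibration.

The period map $\tau\mapsto A_\tau$ is an immersion, so $\Var(\pi)=\dim S=v$. By Dirichlet's unit theorem, $\sO^\times=\{\pm1\}\times G$ with $G\simeq\Z^{g-1}$. This group acts on $X$ over $B$, and it is of positive entropy by Example \ref{exHB}. This proves (1).

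\medskip

For (2), let $D$ be the indefinite quaternion algebra over $\Q$ of discriminant $6$. Fix an isomorphism $D\otimes\R\simeq M_2(\R)$ and a maximal order $\sO_D$, and let $\sO_D^1$ be its group of units of norm one. The Shimura curve $\sO_D^1\backslash\HH$ is compact of genus zero. For this fact and the family below, see \cite[Chapters 37 and 43]{Vo21}.

For $\tau\in\HH$ put
\[
A_\tau=\C^2/\sO_D\cdot(\tau,1)^t .
\]
An element $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\sO_D^1$ acts on this family of abelian surfaces by
\begin{equation}\label{act}
(\tau,z)\longmapsto\bigl(\gamma\tau,(c\tau+d)^{-1}z\bigr).
\end{equation}
Let $\Delta\subset\sO_D^1$ be a torsion free principal congruence subgroup. The quotient of the family by $\Delta$ is a projective abelian scheme $\sA\to C=\Delta\backslash\HH$. The finite group $H=\sO_D^1/\Delta$ acts on it, and $C/H\simeq\PP^1$.

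\begin{lemma}\label{lem32}
Let $X_0$ be a resolution of $\sA/H$. The fiber space $\pi_0:X_0\to\PP^1$ has a section and has variation $1$. Its general fibers are birational to K3 surfaces, and $\Aut(X_0/\PP^1)$ contains an element of positive entropy.
\end{lemma}

\begin{proof}
The zero section of $\sA$ is $H$-invariant and defines a rational section of $\sA/H\to\PP^1$. The stabilizer in $H$ of a general point of $C$ is $\{\pm1\}$, which acts on the fiber by $\pm1$. So the general fiber of $\pi_0$ is birational to the Kummer surface of $A_\tau$.

The rational section passes through a node of each general fiber of $\sA/H$, so we must check that it lifts to a resolution. Blow up the $2$-torsion subscheme of $\sA$. By \eqref{act}, the constant tangent direction $(1,0)\in\C^2$ along the zero section is $H$-invariant. It gives an $H$-invariant section of the blow-up, hence a smooth $\C(\PP^1)$-rational point on a birational model of the generic fiber of $\pi_0$. By the Lang--Nishimura lemma, the generic fiber of $\pi_0$ has a rational point. Thus $\pi_0$ has a section.

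The line $H^{2,0}(A_\tau)=\bigwedge^2H^{1,0}(A_\tau)$ determines $H^{1,0}(A_\tau)$, which varies with $\tau$. So the period map of the Kummer surfaces is not constant. Birational K3 surfaces are isomorphic, and hence $\Var(\pi_0)=1$.

Finally, choose a hyperbolic element $u\in\sO_D^1$. Left multiplication $(\tau,z)\mapsto(\tau,uz)$ preserves the lattices $\sO_D\cdot(\tau,1)^t$ and commutes with \eqref{act}. It therefore induces $f_0\in\Aut(X_0/\PP^1)$. The number $d_1(f_0)$ is the square of the spectral radius of $u$, so it is greater than $1$.
\end{proof}

We use the following theorem of Kawamata \cite{Ka85}: if the geometric generic fiber of a fiber space $V\to B$ of smooth projective varieties has a good minimal model, then $\kappa(V,K_{V/B})$ is at least the variation. Thus $\kappa(X_0,K_{X_0/\PP^1})\ge1$. All plurigenera of the general fiber are $1$, so there are integers $m,e\ge1$ with
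\[
\pi_{0*}\sO_{X_0}(mK_{X_0/\PP^1})\simeq\sO_{\PP^1}(e).
\]

Choose a morphism $\phi:\PP^1\to\PP^1$ of degree $d>2m$ which is \'etale over the critical values of $\pi_0$. Let $\pi:X\to\PP^1$ be the base change of $\pi_0$ by $\phi$. Over each point of the original base, one of $\pi_0$ and $\phi$ is smooth. Hence $X$ is smooth. Clearly $\Var(\pi)=1$, and $f_0$ induces an automorphism of $X$ of positive entropy. By flat base change,
\[
\pi_*\sO_X(mK_X)\simeq\sO_{\PP^1}(de-2m),
\]
and this line bundle is ample. The general fiber has Kodaira dimension zero, so $\kappa(X)=1$ and $\pi$ is the Iitaka fibration.

Since $\pi$ has a section, every fiber has a component of multiplicity one. By \cite[Lemma 1.5]{No83}, the sequence
\[
\pi_1(X_t)\longrightarrow\pi_1(X)\longrightarrow\pi_1(\PP^1)
\]
is then exact for general $t$. The two outer groups are trivial, so $X$ is simply connected. This proves (2). \qed

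\section{Proof of Theorem \ref{main2}}\label{sec4}

Throughout this section, \emph{shrinking $G$} means replacing it by a finite index subgroup.

The action of $G$ on $F$ is of positive entropy. By Theorem \ref{zhang} if $g\ge3$, and by assumption if $g=2$, the pair $(F,G)$ is of Kummer type. After shrinking $G$, we thus have an action of $G$ on an abelian variety $A$ over $\Kb$, normalizing a finite group $\Gamma$, and an equivariant birational map $F\dashrightarrow A/\Gamma$. The action on $A$ is again of positive entropy.

The translations in $\Gamma$ form a subgroup normalized by $\Gamma$ and by $G$. Dividing $A$ by this subgroup, we may assume that
\begin{equation}\label{faith}
\Gamma\text{ acts faithfully on }H_1(A,\Z).
\end{equation}
Let $R\subset\End(A)\otimes\Q$ be the algebra generated by the linear parts of the elements of $G$. The next lemma also applies to every finite index subgroup of $G$, so it remains valid after any later shrinking.

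\begin{lemma}\label{field}
\begin{enumerate}
\item The algebra $R$ is a field. It is either totally real of degree $g$ or totally imaginary of degree $2g$.
\item If $1\ne f\in G$, then no eigenvalue of $f$ on $H_1(A,\C)$ is a root of unity, and the fixed locus of $f$ in $A$ is finite and non-empty.
\item Every proper $G$-invariant closed subset of $A$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangularize the action of $R$ on $\Lie A$, and let $\chi_1,\dots,\chi_g$ be the diagonal characters. Consider the homomorphism
\[
\ell=(\log|\chi_1|,\dots,\log|\chi_g|):G\longrightarrow\Bigl\{x\in\R^g\ \Big|\ \sum x_i=0\Bigr\}.
\]
It is injective, because $d_1(f)=\max_i|\chi_i(f)|^2>1$ for $f\ne1$. If $\ell(f)$ is bounded, there are only finitely many possibilities for the characteristic polynomial of $f$ on $H_1(A,\Z)$. So $\ell(G)$ is discrete, and having rank $g-1$, it spans the hyperplane. In other words:
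\begin{equation}\label{rel}
\text{every linear relation among the }\log|\chi_i|\text{ is a multiple of }\textstyle\sum_i\log|\chi_i|=0 .
\end{equation}

Suppose that the linear parts of $G$ preserve an abelian subvariety other than $0$ and $A$. The characters occurring in its Lie algebra give a relation $\sum_{i\in I}\log|\chi_i|=0$ for a proper non-empty subset $I$. This contradicts \eqref{rel}, so there is no such subvariety. Consequently every non-zero element of $R\cap\End(A)$ has finite kernel. Thus $R$ is a finite dimensional commutative domain over $\Q$, that is, a field.

Put $m=\dim_RH_1(A,\Q)$, so that $m[R:\Q]=2g$. Each embedding of $R$ into $\C$ occurs exactly $m$ times in the list
\[
\chi_1,\dots,\chi_g,\ \overline\chi_1,\dots,\overline\chi_g .
\]
By \eqref{rel}, the characters $|\chi_i|$ are pairwise distinct. So $\chi_i$ occurs twice in the list if it is real, and once otherwise. Hence either $m=2$ and all $\chi_i$ are real, or $m=1$ and none is real. This proves (1).

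The linear part $u$ of $f\ne1$ is an element of infinite order of $R^\times$. The eigenvalues of $f$ are the conjugates of $u$, so none is a root of unity. In particular $u-1$ is an isogeny, which proves (2).

For (3), let $V$ be an irreducible component of a proper invariant closed subset. It is preserved by a finite index subgroup $G'$. The identity component of the group of translations preserving $V$ is a proper abelian subvariety invariant under the linear parts of $G'$. It is therefore zero. By Ueno's theorem \cite[Theorem 10.9]{Ue75}, $V$ is a point or is of general type, so $\Aut(V)$ is finite. Hence some $1\ne f\in G'$ fixes $V$ pointwise, and $V$ is a point by (2).
\end{proof}

The group $G$ permutes the fixed points of any one non-trivial element. After shrinking $G$ and changing the origin, we may therefore assume that $G$ fixes $0\in A$. We may also assume that $G$ commutes with $\Gamma$. Note that every $G$-fixed point of $A$ is now a torsion point, by Lemma \ref{field} (2).

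To pass from $F$ to the whole family, we show that the covering $A\dashrightarrow F$ is canonical.

\begin{lemma}\label{galois}
The extension $\Kb(A)/\C(X)$ is Galois.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\Kb(A)$ and let $\sigma\in\Gal(\Omega/\C(X))$. Then $\sigma$ preserves $\Kb$ and $\Kb(F)=\Kb\cdot\C(X)$. On $\Kb(F)$ it commutes with $G$, because the action of $G$ is defined over $K$.

Thus $\sigma(\Kb(A))$ is the function field of the conjugate abelian variety $A^\sigma$, and $(A^\sigma,\Gamma^\sigma)$ is a second presentation of $(F,G)$ as a pair of Kummer type. It also satisfies \eqref{faith}. We obtain a $G$-equivariant birational map over $\Kb$,
\[
\psi:A/\Gamma\dashrightarrow A^\sigma/\Gamma^\sigma .
\]
The largest open subsets between which $\psi$ is an isomorphism are $G$-invariant. So are the branch loci of the two quotient maps. By Lemma \ref{field} (3), after removing finitely many points, $\psi$ identifies the two quotients with one smooth variety $U$, over which both quotient maps are \'etale.

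Since $g\ge2$, removing finitely many points does not change the fundamental group of $A$ or of $A^\sigma$. The two coverings of $U$ therefore correspond to normal subgroups of finite index
\[
\Lambda=H_1(A,\Z),\qquad\Lambda'=H_1(A^\sigma,\Z)
\]
of $\pi_1(U)$. By \eqref{faith}, each of them is its own centralizer.

An element of $\Lambda'$ centralizes $\Lambda\cap\Lambda'$, which has finite index in the free abelian group $\Lambda$. So it centralizes $\Lambda$, and hence lies in $\Lambda$. By symmetry $\Lambda=\Lambda'$. The two Galois coverings of $U$ are thus isomorphic, and so $\sigma(\Kb(A))=\Kb(A)$.
\end{proof}

Choose a finite extension $K'\subset\Kb$ of $K$ and a model $A'$ of $A$ over $K'$, such that the actions of $G$ and $\Gamma$, the map $A\dashrightarrow F$ and all $3$-torsion points are defined over $K'$. By Lemma \ref{galois}, the Galois closure of $K'(A')$ over $\C(X)$ lies in $\Kb(A)$. Every field between $K'(A')$ and $\Kb(A)$ is obtained by extending $K'$. So, after enlarging $K'$, the field $M=K'(A')$ is a finite Galois extension of $\C(X)$. Put
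\[
H=\Gal(M/\C(X)).
\]
The group $G$ acts on $M$ and preserves $\C(X)$, so it normalizes $H$. After shrinking $G$, it commutes with $H$. The field $K'$ is the algebraic closure of $K$ in $M$. Hence it is preserved by $H$, and
\[
(K')^H=K'\cap\C(X)=K .
\]
Let $T$ be a resolution of the normalization of $B$ in $K'$. Then $H$ acts on $T$, and $T/H$ is birational to $B$.

The next lemma is where we use that $G$ acts biregularly on the whole of $X$.

\begin{lemma}\label{scheme}
The abelian variety $A'$ extends to an abelian scheme $\sA\to T$, and the actions of $G$ and $H$ extend to $\sA$.
\end{lemma}

\begin{proof}
Let $X'$ be the normalization of $X$ in $M$. The group $G$ acts biregularly on $X'$, and it acts trivially on $K'$. It therefore acts on the closure of the graph of $X'\dashrightarrow T$, and on a resolution $Z$ of this closure. We obtain a fiber space $Z\to T$ with $G\subset\Aut(Z/T)$, whose generic fiber is equivariantly birational to $A'$.

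Over a dense open subset $T^\circ$, the variety $A'$ extends to an abelian scheme, whose fibers have the same local system of first cohomology groups as those of $Z\to T$. By Lemma \ref{field} (2) and Proposition \ref{mono}, the local monodromy around every prime divisor in $T\setminus T^\circ$ has finite order. It is congruent to the identity modulo $3$, by the choice of $K'$. So it is trivial, by Minkowski's lemma.

As $T$ is smooth, the kernel of the surjection $\pi_1(T^\circ)\to\pi_1(T)$ is normally generated by the loops around these divisors. Hence the local system extends to $T$, and Theorem \ref{extend} (1) gives $\sA$.

By Theorem \ref{extend} (2), the action of $G$ extends to $\sA$. An element $h\in H$ induces a birational map, and hence an isomorphism of varieties, from $A'$ to its conjugate by $h|_{K'}$. This is an isomorphism of abelian varieties followed by a translation. Since $h$ commutes with $G$, the translation is by a $G$-fixed point, which is a torsion point. Both factors extend over $T$. So $h$ extends to an automorphism of $\sA$ covering its action on $T$.
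\end{proof}

The function field of $\sA/H$ is $M^H=\C(X)$. Hence $\pi$ is $G$-equivariantly birational to $\sA/H\to T/H$. It remains to bound the variation.

\begin{lemma}\label{var}
We have $\Var(\pi)\le\Var(\sA\to T)$. The latter is zero if $R$ is totally imaginary, and is at most $g-1$ if $R$ is totally real.
\end{lemma}

\begin{proof}
Suppose that the abelian variety $A$ is defined over an algebraically closed field $L$ with $\C\subset L\subset\Kb$. Then its endomorphisms and its torsion points are defined over $L$. Each element of $\Gamma$ commutes with $G$, so its translation part is a torsion point. Hence $A/\Gamma$ is defined over $L$. This proves the first assertion.

If $R$ is totally imaginary of degree $2g$, then the local system $H^1(\sA_t,\C)$ is a sum of one dimensional eigenspaces of $R$ for distinct characters. The subspace $H^{1,0}(\sA_t)$ is a sum of $g$ of them, so it is locally constant. Thus the variation is zero.

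Let $R$ be totally real of degree $g$. Fix $t_0\in T$ and put $\Lambda=H_1(\sA_{t_0},\Z)$. Then $\Lambda\otimes\Q\simeq R^2$, and $\Lambda\otimes\R$ is a direct sum of $g$ real planes, one for each embedding of $R$. The complex structure of a fiber commutes with $R$, so it amounts to a complex structure on each plane. The resulting orientations are locally constant. The period map is therefore a holomorphic map from the universal cover of $T$ to $\HH^g$.

Let $\Delta$ be the group of automorphisms of $\Lambda$ which are $R$-linear on $\Lambda\otimes\Q$ and preserve these $g$ orientations. It contains the monodromy group. Its image in $\mathrm{PSL}_2(\R)^g$ is commensurable with the Hilbert modular group of $R$. In particular, $\Delta\backslash\HH^g$ has cusps, and it is an irreducible non-compact analytic space of dimension $g$.

Since $T$ is projective, the image of the induced map $T\to\Delta\backslash\HH^g$ is a compact analytic subset. It thus has dimension at most $g-1$. Hence the period map has rank at most $g-1$.
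\end{proof}

Lemmas \ref{field}, \ref{scheme} and \ref{var} prove Theorem \ref{main2}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The group $\Aut(X)$ acts on each space $H^0(X,mK_X)$ through a finite group \cite[Theorem 14.10]{Ue75}. After shrinking $G$, we may thus assume that it acts trivially on the base $B$ of the Iitaka fibration. Replace $X$ by a resolution of the graph of $X\dashrightarrow B$. We obtain a fiber space $\pi:X\to B$ with $G\subset\Aut(X/B)$.

Its geometric generic fiber has Kodaira dimension zero, so it is not rationally connected. Theorem \ref{main2} now gives the birational description of $X$ and the bound $\Var(\pi)\le g-1$. Also $\Var(\pi)\le\dim B=\kappa$. Conversely, every integer from $0$ to $\min\{\kappa,g-1\}$ occurs, by Theorem \ref{main1} (1).
\end{proof}

\end{document}
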